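\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\PP}{\mathsf P}
\newcommand{\TT}{\mathsf T}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Five holonomy varieties]{Simultaneous uniformization of generic representations by five Riemann surfaces}
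\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a global uniqueness theorem of Bers' type for surface group representations which need not be discrete. Almost every non-elementary liftable representation of a closed surface group into $\PSL(2,\C)$ is the only common point of five Poincar\'e holonomy varieties. That is, it is the only representation which is the holonomy of a $\CP^1$-structure on each of five suitable marked Riemann surfaces. The number five does not depend on the genus.

We also prove two statements for all such representations, with no exceptional set. Each is determined by the set of all Riemann surfaces on which it is a holonomy, and two of these surfaces give holomorphic coordinates near it.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A quasi-Fuchsian representation comes with two marked Riemann surfaces, and Bers proved that they determine it \cite{Bers}. A representation of a surface group into $\PSL(2,\C)$ with dense image has no domain of discontinuity. It may still have Riemann surfaces attached to it, namely those on which it is the holonomy of a $\CP^1$-structure. In this paper we show that five of these surfaces determine almost every representation.

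Let $S$ be a closed oriented surface of genus $g>1$, and put $n=3g-3$. Let $\TT$ be its Teichm\"uller space, and let $\TT^*$ be the Teichm\"uller space for the reversed orientation. Let $\chi$ be the set of conjugacy classes of non-elementary representations $\pi_1(S)\to\PSL(2,\C)$ which lift to $\SL(2,\C)$. It is a complex manifold of dimension $2n$, and it consists exactly of the holonomies of $\CP^1$-structures on $S$ \cite{GKM}.

For $X\in\TT\sqcup\TT^*$, the holonomies of the $\CP^1$-structures on $X$ form an $n$-dimensional submanifold $\chi_X\subset\chi$, the {\sf Poincar\'e holonomy variety} of $X$. We say that $X$ {\sf carries} $\rho$ if $\rho\in\chi_X$.

Baba proposed to extend Bers' theorem to generic representations by intersecting holonomy varieties \cite{Baba23}. His extension is local and finite-to-one. Two surfaces do not give global uniqueness: according to \cite{Baba25}, any two holonomy varieties have infinitely many common points. Our main theorem restores global uniqueness.

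\begin{thm}\label{A}
There is a subset $\mathcal N\subset\chi$, which is a countable union of locally closed complex submanifolds of positive codimension, with the following property. For every $\rho\in\chi\setminus\mathcal N$, there are $X_1,\dots,X_5\in\TT$ such that
\[\chi_{X_1}\cap\chi_{X_2}\cap\chi_{X_3}\cap\chi_{X_4}\cap\chi_{X_5}=\{\rho\}.\]
\end{thm}

In particular $\mathcal N$ is meager and has measure zero. The five surfaces are explicit, and locally they depend holomorphically on $\rho$ (Theorem \ref{FiveSurfaces}). The intersection is taken in the whole of $\chi$, so no bound is assumed on the competing representations. This is the main difficulty, since the holonomy varieties are transcendental and $\chi$ is not compact.

If we allow all the surfaces carrying a representation, then no exceptional set is needed. This is a Torelli theorem for the holonomy map.

\begin{thm}\label{B}
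Let $\rho,\rho'\in\chi$. If all but finitely many of the surfaces in $\TT$ which carry $\rho$ also carry $\rho'$, then $\rho=\rho'$.
\end{thm}

Thus every point of $\chi$ is an intersection of holonomy varieties. Next we describe the local picture. Two Bers slices meet transversally, and Faltings proved that a holonomy variety is transverse to the real representations \cite{Faltings}. The following holds at every representation.

\begin{thm}\label{C}
For every $\rho\in\chi$, there are $X,Y\in\TT$ and $Y^*\in\TT^*$ carrying $\rho$, such that $\chi_X$ is transverse at $\rho$ to both $\chi_Y$ and $\chi_{Y^*}$.
\end{thm}

Equivalently, pairs of Riemann surfaces give an atlas of unbranched holomorphic charts on all of $\chi$, with either choice of orientations. The surfaces have to be chosen. Indeed, \S\ref{sExample} gives distinct $X,Y\in\TT$ for which $\chi_X\cap\chi_Y$ has positive dimension, so the discreteness stated in \cite{Baba23} needs a further hypothesis when the orientations agree. Our proofs use no result of \cite{Baba23} or \cite{Baba25}.

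Our $\CP^1$-structures are obtained by plumbing hypergeometric equations along a pants decomposition. The resulting Gamma function formula for the holonomy, (\ref{Hol}) below, is known as the leading term of the generating function of opers; see Nekrasov, Rosly and Shatashvili \cite{NRS}, Teschner and Vartanov \cite{TV}, and Hollands and Kidwai \cite{HK}. Gaiotto and Teschner used it to locate real opers \cite{GT}. The pants decompositions come from Gallo, Kapovich and Marden \cite{GKM}; see also \cite{DLS}. The new ingredients are an inverse theorem for the plumbing (\S\ref{sInverse}), a rigidity property of Goldman's symplectic form (\S\ref{sRigidity}), and a continuation argument (\S\ref{sFive}).

We do not prove that five is optimal, and a dimension count suggests three.

\begin{question}
Do three surfaces suffice in Theorem \ref{A}? Can $\mathcal N$ be taken to be empty?
\end{question}

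\subsection{Outline of this paper}
In \S\ref{sPrelim} we choose pants decompositions and prove a compactness lemma. In \S\ref{sPlumbing} we construct local inverses of the holonomy map and prove Theorem \ref{C}. In \S\ref{sInverse} we determine which representations can be carried by a whole degenerating sequence of these surfaces, and prove Theorem \ref{B}.

The proof of Theorem \ref{A} reduces five surfaces to infinitely many. If it fails, a competing representation depends holomorphically on $\rho$. By \S\ref{sRigidity}, this dependence multiplies Goldman's form by a constant. In \S\ref{sFive} we deduce that it is affine along a holonomy variety, and hence extends over the whole variety. We then continue it around a loop along which another of the five surfaces does not close up. This produces the degenerating sequences needed for \S\ref{sInverse}.

\section{Preliminaries}\label{sPrelim}
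\subsection{The holonomy map}
(A general reference is \cite{Dumas}.) Let $\PP$ be the space of marked $\CP^1$-structures on $S$, and let $\psi\colon\PP\to\TT$ be the projection. The fiber $\PP_X$ is an affine space over the space $T^*_X\TT$ of holomorphic quadratic differentials on $X$. We use three known facts.
\begin{enumerate}
\item[(H1)] The holonomy map $\Hol\colon\PP\to\chi$ is a local biholomorphism (Hejhal, Earle, Hubbard), it is injective on each $\PP_X$ (Poincar\'e), and it is onto \cite{GKM}. In particular $\chi$ is connected.
\item[(H2)] Goldman's holomorphic symplectic form $\omega$ on $\chi$ can be normalized so that
\[\Hol^*\omega(q,v)=\langle q,d\psi(v)\rangle\]
for all $C\in\PP_X$, $v\in T_C\PP$ and $q\in T^*_X\TT=T_C\PP_X$ \cite{Kawai,Loustau}. In particular $\chi_X$ is Lagrangian.
\item[(H3)] For every $\rho\in\chi$, there is a pants decomposition of $S$ such that $\rho$ maps the fundamental group of each pair of pants isomorphically onto a Schottky group \cite[Part A]{GKM}. (The exceptional representations in genus two do not lift; see \cite[\S2.2]{DLS}.)
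\end{enumerate}

\subsection{Pants decompositions}
A pants decomposition $c_1,\dots,c_n$ is {\sf simple} if each pair of pants is bounded by three distinct curves. Such decompositions exist in every genus. Following \cite{DLS}, we call $\rho\in\chi$ {\sf compatible} with the decomposition if $\tr^2\rho(c_i)\ne4$ for all $i$ and $\rho$ is irreducible on each pair of pants. Let $\chi^\circ$ be the open set of compatible $\rho$ for which every $\rho(c_i)$ is loxodromic. (Loxodromic includes hyperbolic.)

\begin{lemma}\label{Pants}
For all $\rho,\rho'\in\chi$, there is a simple pants decomposition such that $\rho\in\chi^\circ$ and $\rho'$ is compatible.
\end{lemma}
\begin{proof}
We use the twisting method of \cite{GKM}. Let $\tau$ be the product of the Dehn twists along a decomposition given by (H3) for $\rho$. We claim that, for every non-trivial $\gamma\in\pi_1(S)$, the element $\rho(\tau^N\gamma)$ is loxodromic for all large $N$.

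This is clear if $\gamma$ is conjugate into a pair of pants. Otherwise $\tau^N\gamma$ is conjugate to $a_1^N\cdots a_m^N\gamma$, where $a_1,\dots,a_m$ generate the stabilizers of the successive lifts of the decomposition curves crossed by one period of the axis of $\gamma$. Put $a_{m+1}=\gamma a_1\gamma^{-1}$. Then $\rho(a_j)$ and $\rho(a_{j+1})$ are non-commuting elements of a Schottky group, so they have no common fixed point. Lift $\rho$ to $\SL(2,\C)$. After division by the $N$-th power of its larger eigenvalue, $\rho(a_j)^N$ tends to a rank one projection $\Pi_j$. The condition on fixed points gives $\tr(\Pi_1\cdots\Pi_m\rho(\gamma))\neq0$. Thus $|\tr\rho(\tau^N\gamma)|\to\infty$, which proves the claim.

To a pants decomposition attach the finite set consisting of its curves and of the commutator of two generators of each pair of pants. A representation is compatible if $\tr^2\ne4$ on this set. Starting from any simple decomposition and applying the claim to $\rho'$, we obtain a simple decomposition whose set $F$ has loxodromic $\rho'$-image.

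Now apply $\tau^N$. For all large $N$, the set $\tau^NF$ has loxodromic $\rho$-image. The function $N\mapsto\prod_{\gamma\in F}(\tr^2\rho'(\tau^N\gamma)-4)$ on $\Z$ is a linear combination of functions $N^e\lambda^N$ with $\lambda\ne0$, and it is non-zero at $N=0$. Hence it is non-zero for some arbitrarily large $N$.
\end{proof}

\subsection{Bounds on Schwarzian derivatives}
The next lemma allows the Riemann surfaces to degenerate.

\begin{lemma}\label{Bound}
Let $C_j$ be a $\CP^1$-structure on a closed Riemann surface $X_j$, with developing map $f_j$, and let $E_j$ be the flat rank two bundle of a lift of its holonomy. Let $z$ identify an open subset of $X_j$ with the unit disk $D$. Suppose that $X_j$ has a conformal metric $\lambda_j|dz|$, and $E_j$ has a Hermitian metric $h_j$, such that
\begin{itemize}
\item their curvature forms have uniformly bounded total mass, and
\item over $D$ they are uniformly comparable to the standard metrics, in some flat frame of $E_j$.
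\end{itemize}
Then a subsequence of the Schwarzian derivatives $\{f_j,z\}$ is uniformly bounded on some smaller disk.
\end{lemma}
\begin{proof}
We drop the index $j$. The holomorphic vector $u=(f')^{-1/2}(f,1)$ is defined up to sign and has no zeros, and $\phi=\log(\lambda|u|_h^2)$ is a smooth function on $X$. The negative part of $\Delta\phi$ is bounded by a constant times the two curvature forms. Since $\int_X\Delta\phi=0$, we get $\int_X|\Delta\phi|\le M$ with $M$ uniform.

We use the truncation argument of \cite{BG}. Let $m$ be a median of $\phi$ on $D$, and let $\phi_T$ be $\phi-m$ truncated to $[-T,T]$. Then
\[\int_X|\nabla\phi_T|^2=-\int_X\phi_T\,\Delta\phi\le MT.\]
By the Sobolev--Poincar\'e inequality, $\|\phi_T\|_{L^4(D)}^2=O(T)$. So the subset of $D$ on which $|\phi-m|\ge T$ has area $O(T^{-2})$, and $\phi-m$ is bounded in $L^1(D)$.

Hence the subharmonic function $\log|u|^2-m$, defined with the standard norm in the flat frame, is bounded in $L^1(D)$. Therefore a subsequence of $e^{-m/2}u$ converges locally uniformly to a limit which is not identically zero. Each component $v$ of $u$ satisfies $\{f,z\}=-2v''/v$. The assertion holds on a small disk on which a component of the limit has no zero.
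\end{proof}

We recover the known properness of the holonomy map; see \cite{GKM,Tanigawa}.

\begin{corollary}\label{Proper}
If $\psi(C_j)$ converges in $\TT$ and $\Hol(C_j)$ converges in $\chi$, then a subsequence of $C_j$ converges in $\PP$.
\end{corollary}
\begin{proof}
Apply Lemma \ref{Bound} with convergent metrics. A sequence of holomorphic quadratic differentials on convergent surfaces is bounded if it is bounded on a disk.
\end{proof}

\section{Plumbing hypergeometric structures}\label{sPlumbing}
We write $\ii=\sqrt{-1}$ and $\one=(1,\dots,1)$. For $\theta\in\C^n$, we abbreviate $\theta+2m\one$ to $\theta+2m$.

\subsection{Hypergeometric structures}
(See \cite[Chapter 2]{IKSY}.) Let $\alpha,\beta,\gamma\in\C\setminus\Z$ satisfy $\alpha\pm\beta\pm\gamma\notin2\Z+1$. Let $Q\,dz^2$ be the quadratic differential on $\CP^1\setminus\{0,1,\infty\}$ with at most double poles at $0,1,\infty$, with leading coefficients $(1-\alpha^2)/2$, $(1-\beta^2)/2$, $(1-\gamma^2)/2$. The equation $u''+\frac12Qu=0$ has irreducible monodromy in $\SL(2,\C)$, with boundary traces $-2\cos\pi\alpha$, $-2\cos\pi\beta$, $-2\cos\pi\gamma$. Its solutions on $0<z<1$ are spanned by
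\[u_\pm=z^{\frac{1\pm\alpha}2}(1-z)^{\frac{1-\beta}2}\,{}_2F_1\Big(\tfrac{1\pm\alpha-\beta+\gamma}2,\tfrac{1\pm\alpha-\beta-\gamma}2;1\pm\alpha;z\Big).\]
The ratio $f=u_+/u_-=z^\alpha(1+O(z))$ develops the {\sf hypergeometric structure} with exponents $\alpha,\beta,\gamma$.

Near $z=1$, the map $f$ is a M\"obius transform of a function $(1-z)^\beta(1+O(1-z))$. By Gauss' connection formula, this M\"obius transformation takes $0$ to
\begin{equation}\label{G}
G(\alpha,\beta,\gamma)=\frac{\Gamma(1+\alpha)}{\Gamma(1-\alpha)}\prod_\pm\frac{\Gamma\big(\frac{1-\alpha+\beta\pm\gamma}2\big)}{\Gamma\big(\frac{1+\alpha+\beta\pm\gamma}2\big)}\in\C^*.
\end{equation}
This is a fixed point of the monodromy of the positive loop around $1$, and it is the attracting one if $\Im\beta>0$. With $\Sigma=\alpha+\beta+\gamma$, the relation $\Gamma(x+1)=x\Gamma(x)$ gives
\begin{equation}\label{R}
\frac{G(\alpha+2,\beta+2,\gamma+2)}{G(\alpha,\beta,\gamma)}=
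\frac{-16\,\alpha(\alpha+1)^2(\alpha+2)\,(1-\alpha+\beta+\gamma)}{(1+\alpha-\beta+\gamma)(1+\alpha+\beta-\gamma)(\Sigma+1)(\Sigma+3)(\Sigma+5)}.
\end{equation}

\subsection{Plumbing}\label{sPlumb}
Fix a simple pants decomposition $c_1,\dots,c_n$. Identify each open pair of pants with $\CP^1\setminus\{0,1,\infty\}$, preserving orientation. The punctures $0,1,\infty$ have the coordinates $z$, $(z-1)/z$, $1/(1-z)$. In each of these coordinates, the segment $(0,1)$ leads to the next puncture in the cyclic order; we call it the {\sf seam} of the puncture.

Let $z_+,z_-$ be the coordinates on the two sides of $c_i$, with logarithms which are real on the seams. Join the two seams across $c_i$ to form an arc $a_i$ on $S$. For $\sigma\in\C^n$ with all $\Re\sigma_i\ll0$, glue the spheres by
\[\log z_++\log z_-=\sigma_i,\]
and let $a_i$ cross the neck along a straight segment in the coordinate $\log z_+$. This defines $X(\sigma)\in\TT$. The gluing maps are M\"obius, so we also obtain a $\CP^1$-structure $M(\sigma)$ on $X(\sigma)$.

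We recall the standard properties of this construction \cite{Masur,HubbardKoch,Wolpert}. For $t=(e^{\sigma_i})$ in a small polydisk, these surfaces form a universal deformation of the nodal curve at $t=0$. Their spaces of holomorphic quadratic differentials extend to a holomorphic vector bundle $\mathcal Q$ over the polydisk. The fiber $\mathcal Q_0$ consists of the differentials on the spheres with at most double poles at the punctures, with equal leading coefficients on the two sides of each node. These $n$ coefficients are linear coordinates on $\mathcal Q_0$. Finally, plumbing with other local coordinates $w_\pm=z_\pm+O(z_\pm^2)$ gives the same deformation, up to a holomorphic change $t_i\mapsto t_i(1+O(|t|))$.

Let $\Theta$ be the set of $\theta\in(\C\setminus\Z)^n$ such that $\theta_i\pm\theta_j\pm\theta_l\notin2\Z+1$ whenever $c_i,c_j,c_l$ bound a pair of pants. Let $\Theta^+$ be its connected open subset on which all $\Im\theta_i>0$. For $\theta\in\Theta$, give each pair of pants the hypergeometric structure with exponent $\theta_i$ at $c_i$. On each side of $c_i$, the coordinate $w_\pm=f_\pm^{1/\theta_i}=z_\pm+O(z_\pm^2)$ makes $w_\pm^{\theta_i}$ a projective chart. Therefore the gluing
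\[\log w_++\log w_-=s_i\]
is projective, and it defines $C(\theta,s)\in\PP$. This structure does not change when some $\theta_i$ is replaced by $-\theta_i$. It is defined and holomorphic when $\theta$ is near a given compact subset of $\Theta$ and all $\Re s_i$ are sufficiently negative, and then
\begin{equation}\label{Eps}
\psi\big(C(\theta,s)\big)=X\big(s+\varepsilon(\theta,e^s)\big),\qquad\varepsilon\text{ holomorphic},\quad\varepsilon(\theta,0)=0.
\end{equation}

\subsection{The holonomy of a plumbing}
Let $c_j,c_l$ and $c_{j'},c_{l'}$ follow $c_i$ in the cyclic orders of its two pairs of pants. Define
\[G_i(\theta)=G(\theta_i,\theta_j,\theta_l)\,G(\theta_i,\theta_{j'},\theta_{l'}),\qquad R_i(\theta)=G_i(\theta+2)/G_i(\theta).\]
Thus $R_i$ is a product of two rational functions of the form (\ref{R}).

Let $\rho\in\chi^\circ$. We call $\theta\in\Theta^+$ an {\sf exponent} of $\rho$ if, on each pair of pants, $\rho$ is conjugate to the monodromy of the hypergeometric structure. Exponents exist: lift $\rho$ to $\tilde\rho$, solve $-2\cos\pi\theta_i=\tr\tilde\rho(c_i)$, and recall that an irreducible representation of a pair of pants is determined by its three boundary traces. If $\theta$ is an exponent, then so is every point of $\theta+2\Z^n$. The translation length of $\rho(c_i)$ is $2\pi\Im\theta_i$.

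A lift of $a_i$ to the universal cover meets lifts of $c_{j'},c_i,c_j$. Let $b_-,c,b_+$ generate their stabilizers, oriented as positive loops around the punctures, with $c$ seen from the $+$ side. Normalize $\rho(c)$ to have attracting fixed point $0$ and repelling fixed point $\infty$. Let $\xi_\pm$ be the attracting fixed point of $\rho(b_\pm)$, and put
\[\kappa_i(\rho)=\xi_-/\xi_+\in\C^*.\]

\begin{lemma}\label{Holonomy}
Let $\theta\in\Theta^+$ and $\rho\in\chi^\circ$. Then $\Hol C(\theta,s)=\rho$ if and only if $\theta$ is an exponent of $\rho$ and
\begin{equation}\label{Hol}
e^{\theta_is_i}=\kappa_i(\rho)\,G_i(\theta)\qquad(i=1,\dots,n).
\end{equation}
For arbitrary $\theta\in\Theta$, the number $e^{\theta_is_i}/G_i(\theta)$ lies in a finite subset of $\C^*$ which depends only on $\Hol C(\theta,s)$.
\end{lemma}
\begin{proof}
Along $a_i$ we have $f_+f_-=e^{\theta_is_i}$. In the chart $f_+$, the fixed points given by (\ref{G}) are therefore $G(\theta_i,\theta_j,\theta_l)$ and $e^{\theta_is_i}/G(\theta_i,\theta_{j'},\theta_{l'})$. So $e^{\theta_is_i}/G_i(\theta)$ is a cross ratio of fixed points of the holonomies of $c,b_+,b_-$. It equals $\kappa_i$ if $\theta\in\Theta^+$.

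Conversely, two points of $\chi^\circ$ which are conjugate on each pair of pants differ by complex twists along the $c_i$. The twist along $c_i$ multiplies $\kappa_i$ by its multiplier and does not change the other $\kappa_j$. Hence the restrictions to the pants and the $\kappa_i$ determine a point of $\chi^\circ$.
\end{proof}

\subsection{Local inverses of the holonomy map}
Let $U$ be a small ball, relatively compact in $\chi^\circ$. Choose on $U$ a holomorphic exponent $\theta=\theta(\rho)$, and branches of $p_i=\log\kappa_i$ and of $\log G_i(\theta+2m)$ for $m=0,1$. The map $(\theta,p)$ is injective, so it is a coordinate system on $U$. For $m\in\{0,1\}$ and $k\in\Z^n$, put
\[s_i^{m,k}=\frac{p_i+\log G_i(\theta+2m)-2\pi\ii k_i}{\theta_i+2m}.\]
As $\Im\theta_i>0$, the real part of $s_i^{m,k}$ tends linearly to $-\infty$ as $k_i\to+\infty$. When all $k_i$ are large, we define holomorphic maps on $U$ by
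\[C^{m,k}=C(\theta+2m,s^{m,k}),\qquad X^{m,k}=\psi\circ C^{m,k}.\]
By Lemma \ref{Holonomy}, $C^{m,k}$ is a local inverse of $\Hol$. So the fibers of $X^{m,k}$ are open pieces of holonomy varieties.

Let $k=Nv$, where $v$ is a fixed vector of positive integers and $N\to\infty$. The term $\varepsilon$ in (\ref{Eps}) and its derivatives in $(\theta,s)$ are exponentially small in $N$. Therefore, for some $\ep>0$ and uniformly on $U$, the tangent space of a fiber of $X^{m,k}$ is given by
\begin{equation}\label{Tangent}
dp_i+d\log G_i(\theta+2m)=s_i^{m,k}\,d\theta_i+\sum_jO(e^{-\ep N})\,d\theta_j\qquad(i=1,\dots,n).
\end{equation}

\begin{proof}[Proof of Theorem \ref{C}]
By Lemma \ref{Pants}, we may assume $\rho\in\chi^\circ$. Let $V\subset T_\rho\chi$ be the common kernel of the forms $d\tr^2\rho(c_i)$, that is, of the $d\theta_i$. Fix a large $N$, and let $X=X^{0,N\one}(\rho)$. By (\ref{Tangent}), $T_\rho\chi_X$ is transverse to $V$. Also by (\ref{Tangent}), the tangent space at $\rho$ of the holonomy variety of $X^{0,N'\one}(\rho)$ converges to $V$ as $N'\to\infty$. This gives $Y$. The subspace $V$ does not depend on the orientation of $S$, so the same construction for the reversed orientation gives $Y^*$.
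\end{proof}

\section{Recovering the holonomy from degenerating surfaces}\label{sInverse}
\subsection{An inverse theorem}
We first show that a $\CP^1$-structure with given holonomy on a nearly degenerate surface is one of our plumbings.

\begin{proposition}\label{Inverse}
Let $\rho'\in\chi$ be compatible. Let $\sigma^{(j)}\in\C^n$ be a sequence such that, for each $i$, we have $\Re\sigma_i^{(j)}\to-\infty$ and $\Im\sigma^{(j)}_i/\Re\sigma_i^{(j)}$ is bounded. Let $C_j$ be a $\CP^1$-structure on $X(\sigma^{(j)})$ with holonomy $\rho'$. Then, after passing to a subsequence, there is $\theta'\in\Theta$ such that
\[C_j=C(\theta',s'^{(j)}),\qquad s'^{(j)}-\sigma^{(j)}\to0.\]
\end{proposition}
\begin{proof}
We construct metrics as in Lemma \ref{Bound}. The surface $X(\sigma^{(j)})$ consists of fixed compact pairs of pants, joined by $n$ cylinders with coordinates $\zeta=\log z_+$. Take a conformal metric which is $|d\zeta|$ on the cylinders and is independent of $j$ on the pants.

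Fix a lift of $\rho'$, and a Hermitian metric on its flat bundle over each compact pair of pants. Since $\tr^2\rho'(c_i)\neq4$, the bundle has a flat eigenframe over the universal cover of the $i$-th cylinder. Transport along $a_i$ identifies it with frames on the two adjacent pants, which we may take to be independent of $j$. In this frame put
\[h=\operatorname{diag}(e^\ell,e^{-\ell}),\qquad\ell(\zeta)=a\Re\zeta+b\Im\zeta.\]
The constant $b$ is determined by the requirement that $h$ descend to the cylinder, and it does not depend on $j$. Choose $a$ so that $\ell(\sigma_i^{(j)})=0$. By hypothesis, $a$ is bounded.

As $\ell$ is harmonic, $h$ has zero curvature. On the two ends of the cylinder, $\ell=\pm(a\Re\log z_\pm+b\Im\log z_\pm)$, so there $h$ stays in a compact family. Glue $h$ to the fixed metrics on collars of the pants. The resulting curvature forms are bounded and supported on the pants.

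Let $q_j=C_j-M(\sigma^{(j)})\in\mathcal Q$. By Lemma \ref{Bound}, a subsequence of $q_j$ is bounded on a disk in each pair of pants. It is then bounded in $\mathcal Q$. Otherwise, after rescaling, it would subconverge to a non-zero element of $\mathcal Q_0$ which vanishes on a disk in each sphere.

So we may assume that $q_j$ converges to an element of $\mathcal Q_0$. Write the leading coefficients of the limit as $(1-\theta_i'^2)/2$. On each pair of pants, the monodromy of the limit is a limit of conjugates of $\rho'$. Comparing the traces of the boundary curves and of a commutator, we see that $\theta'\in\Theta$.

Consider the map which takes $(\theta,e^s)$ to $C(\theta,s)-M(s+\varepsilon(\theta,e^s))\in\mathcal Q$. By the universal property recalled in \S\ref{sPlumb}, it extends holomorphically to a neighborhood of $(\theta',0)$. It takes $(\theta,0)$ to the point of $\mathcal Q_0$ with coordinates $(1-\theta_i^2)/2$. As all $\theta_i'\ne0$, this and (\ref{Eps}) show that it is a local biholomorphism at $(\theta',0)$.

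Therefore, for large $j$, we have $C_j=C(\theta^{(j)},s'^{(j)})$ with $\theta^{(j)}\to\theta'$ and $s'^{(j)}-\sigma^{(j)}\to0$. Since $4\cos^2\pi\theta_i^{(j)}=\tr^2\rho'(c_i)$, the sequence $\theta^{(j)}$ is eventually constant.
\end{proof}

\subsection{Arithmetic progressions of plumbings}
For $r\in\mathbb R^n$, we write $r\theta=(r_1\theta_1,\dots,r_n\theta_n)$.

\begin{proposition}\label{Progression}
Let $\theta$ be an exponent of $\rho\in\chi^\circ$, let $s$ be a solution of \textup{(\ref{Hol})}, and let $d$ be a positive integer. Put $s_i^{(j)}=s_i-2\pi\ii\,dj/\theta_i$. Suppose that a compatible $\rho'\in\chi$ is carried by $\psi(C(\theta,s^{(j)}))$ for all large $j$. Then $\rho'\in\chi^\circ$. Let $r_i$ be the translation length of $\rho'(c_i)$ divided by that of $\rho(c_i)$. Then $dr_i$ is a positive integer, $r\theta$ is an exponent of $\rho'$, and
\begin{equation}\label{Power}
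\big(\kappa_i(\rho')\,G_i(r\theta)\big)^d=\big(\kappa_i(\rho)\,G_i(\theta)\big)^{dr_i}.
\end{equation}
If $r=\one$, then $\rho'=\rho$.
\end{proposition}
\begin{proof}
By (\ref{Eps}), Proposition \ref{Inverse} applies to every subsequence of these surfaces. So every subsequence has a further subsequence along which $\rho'=\Hol C(\theta',s'^{(j)})$, with $\theta'$ fixed and $s'^{(j)}-s^{(j)}\to0$. We choose the signs so that $\Im\theta_i'\ge0$.

By Lemma \ref{Holonomy}, $\Re(\theta_i's_i^{(j)})$ is bounded along this subsequence. Hence $\theta_i'/\theta_i$ is real. It is not zero, because $\theta'_i\notin\Z$. Thus $\theta'\in\Theta^+$ and $\rho'\in\chi^\circ$. Comparing imaginary parts, we get $\theta'=r\theta$, which does not depend on the subsequence.

By (\ref{Hol}), we now have, along the full sequence,
\[e^{r_i\theta_is_i}\,e^{-2\pi\ii\,dr_ij}=e^{r_i\theta_is_i^{(j)}}\longrightarrow\kappa_i(\rho')\,G_i(r\theta)\ne0.\]
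A geometric progression with a non-zero limit is constant. Therefore $dr_i\in\Z$ and $e^{r_i\theta_is_i}=\kappa_i(\rho')G_i(r\theta)$. The $d$-th power of this equation is (\ref{Power}). If $r=\one$, the equation says that $\kappa_i(\rho')=\kappa_i(\rho)$. As $\theta$ is then an exponent of both representations, they are equal.
\end{proof}

The poles of the Gamma function exclude $r\neq\one$.

\begin{lemma}\label{Gamma}
Suppose that $2r_1,\dots,2r_n$ are positive integers, and that
\begin{equation}\label{Identity}
\left(\frac{G_i(r(\theta+2))}{G_i(r\theta)}\right)^2=R_i(\theta)^{2r_i}\qquad(i=1,\dots,n)
\end{equation}
as meromorphic functions of $\theta\in\C^n$. Then $r=\one$.
\end{lemma}
\begin{proof}
We compare the orders of vanishing along the hyperplane $\theta_i=0$. Since the decomposition is simple, the arguments of the Gamma functions under the product sign in (\ref{G}) are non-constant on this hyperplane, so these factors have order zero. Thus $G_i(r\theta)$ has order $0$, while $G_i(r(\theta+2))$ has order $2$, coming from the factor $\Gamma(1-2r_i-r_i\theta_i)^{-2}$. By (\ref{R}), $R_i$ has order $2$. Therefore $4=4r_i$.
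\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Choose a decomposition by Lemma \ref{Pants}, and an exponent $\theta^0$ of $\rho$. Let $\theta\in\theta^0+2\Z^n$. The surfaces in Proposition \ref{Progression}, with $d=1$, carry $\rho$ and leave every compact subset of $\TT$. So they carry $\rho'$ for all large $j$.

Hence (\ref{Power}) holds with $d=1$, for a vector $r$ of positive integers which does not depend on $\theta$. Dividing (\ref{Power}) at $\theta+2$ by (\ref{Power}) at $\theta$, we obtain (\ref{Identity}) on $\theta^0+2\Z^n$. As $r$ is integral, both sides of (\ref{Identity}) are rational functions, so they agree identically. By Lemma \ref{Gamma}, $r=\one$, and so $\rho'=\rho$.
\end{proof}

\section{Five foliations determine the symplectic form}\label{sRigidity}
Call distinct indices $i,j$ {\sf adjacent} if $c_i$ and $c_j$ lie on a common pair of pants. This relation defines a connected graph. If $c_i,c_j,c_l$ bound a pair of pants, then, by (\ref{R}), $R_i$ has a pole along $\theta_i+\theta_j+\theta_l=-1$. So $\partial\log R_i/\partial\theta_j$ is not identically zero for adjacent $i,j$. We say that the ball $U$ is {\sf good} if none of these derivatives vanishes on its closure.

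Let $L\ge3$ and $N$ be integers, with $N$ large. We define five local inverses of $\Hol$ on $U$:
\begin{equation}\label{Five}
\begin{gathered}
C_1=C^{0,\,N\one},\qquad C_2=C^{1,\,LN\one},\qquad C_3=C^{0,\,L^2N\one},\\
C_4=C^{0,\,2N\one},\qquad C_5=C^{0,\,N(1,2,\dots,n)}.
\end{gathered}
\end{equation}
Put $X_a=\psi\circ C_a$ for $a=1,\dots,5$.

\begin{proposition}\label{Rigidity}
Fix a good ball $U$ and $L\geq3$. If $N$ is sufficiently large, then the following hold at every point of $U$.
\begin{enumerate}
\item The map $(X_1,X_4)\colon U\to\TT\times\TT$ is a local biholomorphism.
\item A skew-symmetric complex bilinear form which vanishes on the tangent space of the fiber of $X_a$, for each $a=1,\dots,5$, is a multiple of $\omega$.
\end{enumerate}
\end{proposition}
\begin{proof}
On the tangent space, we use the linear coordinates
\[x_i=d\theta_i,\qquad y_i=-\frac{\theta_i}{2\pi\ii N}\Big(dp_i+d\log G_i(\theta)-s_i^{0,0}\,d\theta_i\Big).\]
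By (\ref{Tangent}), up to errors $O(e^{-\ep N})$, the tangent spaces of the fibers of $X_1,X_4,X_3,X_5$ are the graphs
\[y=x,\qquad y=2x,\qquad y=L^2x,\qquad y=\Delta x,\qquad\text{where }\Delta=\operatorname{diag}(1,\dots,n).\]
This proves (1). The tangent space of the fiber of $X_2$ is a graph $y=Bx$, where $B$ is bounded and
\[B_{ij}=\frac{\theta_i}{2\pi\ii N}\,\frac{\partial\log R_i}{\partial\theta_j}+O(e^{-\ep N})\qquad(i\ne j).\]
As $U$ is good, $|B_{ij}|$ is comparable to $1/N$ for adjacent $i,j$.

The restriction of a skew form to the graph $y=ax$ is a quadratic polynomial in $a$. If it vanishes for three values of $a$, then the form is $\sum K_{ij}\,x_i\wedge y_j$ with $K$ symmetric. If the form also vanishes on the graph of $\Delta$, then $K$ commutes with $\Delta$, so $K$ is diagonal. This linear system does not depend on $N$. Therefore a form $\Omega$ of norm one in these coordinates, which vanishes on the four actual tangent spaces, satisfies
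\[\Omega=\sum_iK_i\,x_i\wedge y_i+O(e^{-\ep N}).\]
If $\Omega$ vanishes on the graph of $B$ as well, then
\[K_iB_{ij}-K_jB_{ji}=O(e^{-\ep N})\quad\text{for all }i,j.\]

Suppose that the space of forms in (2) has dimension at least two. Then we can choose $\Omega$ with zero coefficient of $x_1\wedge y_1$, so that $K_1=O(e^{-\ep N})$. Since the adjacency graph is connected, we get $K_i=O(Ne^{-\ep N})$ for all $i$. For large $N$, this contradicts the normalization of $\Omega$. So the space has dimension at most one, and it contains $\omega$ by (H2).
\end{proof}

\section{The five surface theorem}\label{sFive}
\begin{theorem}\label{FiveSurfaces}
Let $U$ be a sufficiently small good ball. Choose $L$ sufficiently large, and then $N$ sufficiently large. Then, for all $\rho\in U$ outside a countable union of locally closed complex submanifolds of positive codimension,
\[\bigcap_{a=1}^5\chi_{X_a(\rho)}=\{\rho\}.\]
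\end{theorem}

There are countably many simple pants decompositions, and by Lemma \ref{Pants} their sets $\chi^\circ$ cover $\chi$. Outside a countable union of locally closed analytic hypersurfaces, each $\chi^\circ$ is covered by countably many arbitrarily small good balls. So Theorem \ref{FiveSurfaces} implies Theorem \ref{A}. The rest of this section proves Theorem \ref{FiveSurfaces}.

\subsection{A loop of exponents}\label{sLoop}
Consider the affine functions $1-\theta_i+\theta_j+\theta_l$, where $c_i,c_j,c_l$ bound a pair of pants, in any order. Distinct functions among them have distinct zero sets, and each zero set meets the region where all $\Im\theta_i>0$. Composing small loops around these hyperplanes, we obtain a loop $\Lambda$ in $\Theta^+$ along which each of the functions has winding number one.

In (\ref{R}), one of these functions occurs in the numerator and two occur in the denominator. All other non-constant factors take values in the upper half plane. Therefore
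\begin{equation}\label{Winding}
\log R_i\text{ changes by }-4\pi\ii\text{ along }\Lambda,\text{ for every }i.
\end{equation}

We take $U$ so small that $\theta(U)$ lies in a ball which is relatively compact in $\Theta^+$. We base $\Lambda$ at the center of this ball, and move the base point to any point of $\theta(U)$ along a segment. Fix a compact set $\mathcal K\subset\Theta^+$ containing the ball and $\Lambda$ in its interior. The constant $L$ will depend only on $U$, $\Lambda$ and $\mathcal K$.

\subsection{A competing representation}
Consider the set of all $(\rho,C_1',\dots,C_5')\in U\times\PP^5$ such that
\[\psi(C_a')=X_a(\rho)\text{ for all }a,\qquad\Hol(C_1')=\dots=\Hol(C_5')\ne\rho.\]
It is a locally closed analytic set. So it is a countable union of complex submanifolds, on each of which the projection to $U$ has constant rank. If all these ranks are less than $2n$, then the theorem holds.

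Suppose, to the contrary, that one of the ranks is $2n$. Then there are a ball $U'\subset U$ and holomorphic maps $C_a'\colon U'\to\PP$ and $\Phi\colon U'\to\chi$ such that
\[\psi\circ C_a'=X_a,\qquad\Hol\circ C_a'=\Phi,\qquad\Phi(\rho)\ne\rho\text{ for all }\rho\in U'.\]
By (H1), each $X_a$ locally factors through $\Phi$. So $\Phi$ is a local biholomorphism, by Proposition \ref{Rigidity}(1). The compatible representations form the complement of a proper analytic subset of the connected manifold $\chi$. After shrinking $U'$, we may therefore assume that $\Phi(U')$ consists of compatible representations.

\begin{lemma}\label{Affine}
Let $\rho\in U'$, let $1\le a\le5$, and put $X=X_a(\rho)$. Then there is an affine map $A\colon\PP_X\to\PP_X$ such that $C_a'=A\circ C_a$ on a neighborhood of $\rho$ in $\chi_X$.
\end{lemma}
\begin{proof}
The map $\Phi$ takes each fiber of each $X_b$ into a holonomy variety. So $\Phi^*\omega$ vanishes on these fibers, and $\Phi^*\omega=c\,\omega$ for a function $c$, by Proposition \ref{Rigidity}(2). Differentiating, we get $dc\wedge\omega=0$. As $\dim\chi\geq4$, the function $c$ is constant.

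The map $F=C_a'\circ C_a^{-1}$ is defined on an open subset of $\PP$. It satisfies $\psi\circ F=\psi$, and it multiplies $\Hol^*\omega$ by $c$. By (H2), for every vertical vector $q$ and every tangent vector $v$,
\[\langle dF(q),d\psi(v)\rangle=\Hol^*\omega(dF(q),dF(v))=c\,\langle q,d\psi(v)\rangle.\]
Thus $dF(q)=cq$, and $F$ is affine along $\PP_X$.
\end{proof}

\subsection{Continuation along a holonomy variety}
Write $C_a=C^{m_a,k_a\one}$ for $a=1,2,3$. Thus $(m_1,m_2,m_3)=(0,1,0)$ and $(k_1,k_2,k_3)=(N,LN,L^2N)$.

\begin{proposition}\label{Continuation}
For every $\rho\in U'$, every $b\in\{2,3\}$ and every integer $j\ge0$, the surface $X^{m_b,(k_b+2j)\one}(\rho)$ carries $\Phi(\rho)$.
\end{proposition}
\begin{proof}
Put $a=b-1$, so that $k_b=Lk_a$ and $m_b-m_a=\pm1$. Write $X=X_a(\rho)=X(\sigma)$, with $\sigma$ given by (\ref{Eps}). Then $|\sigma|\le M_1k_a$, where $M_1$ depends only on $U$.

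We now let $\theta$ vary in $\mathcal K$, keeping $X$ fixed. For large $N$, the equation $s+\varepsilon(\theta+2m_a,e^s)=\sigma$ has a unique solution $s(\theta)$ within distance one of $\sigma$, and the solution is holomorphic in $\theta$. Hence
\[C_\theta=C(\theta+2m_a,s(\theta))\in\PP_X\]
is a single-valued holomorphic family. For $\theta$ near $\theta(\rho)$, its holonomy $\rho_\theta$ lies in $U'$, and $C_\theta=C_a(\rho_\theta)$. For such $\theta$ we have $C_b(\rho_\theta)=D_\theta$, where
\[D_\theta=C(\theta+2m_b,\hat s),\qquad
\hat s_i=\frac{(\theta_i+2m_a)s_i(\theta)\pm\log R_i(\theta)-2\pi\ii(L-1)k_a}{\theta_i+2m_b},\]
and the sign is that of $m_b-m_a$.

Let $\Lambda'$ be $\Lambda$ if the sign is $+$, and the inverse of $\Lambda$ otherwise. We continue $\hat s$ along the iterates of $\Lambda'$. There is $\mu>0$ such that $\Re\big(2\pi\ii/(\theta_i+2m_b)\big)\ge\mu$ on $\mathcal K$. So, during the first turn,
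\[\Re\hat s_i\le\big(M_2-(L-1)\mu\big)k_a,\]
where $M_2$ does not depend on $L$ or $N$. We choose $L$ so that the right side is at most $-k_a$. By (\ref{Winding}), each turn adds $-4\pi\ii$ to the numerator of $\hat s_i$, which only decreases $\Re\hat s_i$. Therefore, for large $N$, the family $D_\theta$ continues along all the iterates of $\Lambda'$. After $j$ turns, its value at $\theta(\rho)$ is $C^{m_b,(k_b+2j)\one}(\rho)$.

Let $A$ be given by Lemma \ref{Affine}, and put $\rho'_\theta=\Hol(AC_\theta)$. Since $A$ is defined on all of $\PP_X$, this is a single-valued holomorphic family in $\chi$. Near $\theta(\rho)$ it equals $\Phi(\rho_\theta)$. There the family $D_\theta'=C_b'(\rho_\theta)$ satisfies
\begin{equation}\label{Persist}
\Hol(D'_\theta)=\rho_\theta',\qquad\psi(D_\theta')=\psi(D_\theta).
\end{equation}

We claim that $D'_\theta$ continues along the iterates of $\Lambda'$. The equations (\ref{Persist}) hold for any continuation, by the identity theorem. Suppose that the continuation exists at all times before a time $T$. As the time tends to $T$, the right sides of (\ref{Persist}) converge. By Corollary \ref{Proper}, $D'_\theta$ has an accumulation point in $\PP$. Apply to $\rho'_\theta$ the local inverse of $\Hol$ at this point. The result agrees with the germ of $D'_\theta$ at times arbitrarily close to $T$, so it continues $D'_\theta$ beyond $T$. This proves the claim.

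After $j$ turns, $\rho'_\theta$ has returned to $\Phi(\rho)$, and (\ref{Persist}) is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{FiveSurfaces}]
Let $\rho\in U'$ and $\theta=\theta(\rho)$. By Proposition \ref{Continuation}, we may apply Proposition \ref{Progression} to $\rho'=\Phi(\rho)$ with $d=2$. We do so for the exponent $\theta+2$, using $b=2$, and for the exponent $\theta$, using $b=3$.

The vector $r$ is the same in both cases, as it is defined by translation lengths. It is continuous in $\rho$ and lies in $(\frac12\Z)^n$, so it is constant on $U'$. Dividing the two equations (\ref{Power}), we obtain (\ref{Identity}) for all $\theta$ in the open set $\theta(U')$, and hence identically. By Lemma \ref{Gamma}, $r=\one$. Then $\Phi(\rho)=\rho$ by Proposition \ref{Progression}, which is a contradiction.
\end{proof}

\section{An intersection which is not discrete}\label{sExample}
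We end with the example mentioned in the introduction. It is not used in the proofs above.

\begin{proposition}
If $g\ge3$, then there are distinct $X,Y\in\TT$ such that $\chi_X\cap\chi_Y$ has dimension at least $g+1$ at a Fuchsian representation.
\end{proposition}
\begin{proof}
Let $h$ be a hyperelliptic involution of $S$, and take an $h$-invariant hyperbolic structure, with holonomy $\rho$. As $g\ge3$, there is a simple closed geodesic $\gamma$ with $h\gamma\ne\gamma$. Let $C$ be the $2\pi$-grafting of the hyperbolic surface along $\gamma$. Then $hC$ is the $2\pi$-grafting along $h\gamma$. These are distinct $\CP^1$-structures with holonomy $\rho$ \cite{Goldman}. By (H1), the surfaces $X=\psi(C)$ and $Y=hX$ are distinct.

The quasi-Fuchsian representations of the orbifold $S/h$ form a submanifold $W\subset\chi$ through $\rho$, of dimension $4g-2$, which $h$ fixes pointwise. Hence $\chi_X\cap W\subset h\chi_X=\chi_Y$. The dimension of $\chi_X\cap W$ at $\rho$ is at least $(3g-3)+(4g-2)-(6g-6)=g+1$.
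\end{proof}

\end{document}
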